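\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Get}{\mathrm{get}}
\newcommand{\Put}{\mathrm{put}}
\newcommand{\Call}{\mathrm{call}}
\newcommand{\Int}{\mathit{int}}
\newcommand{\At}{~\kw{at}~}
\newcommand{\In}{~\kw{in}~}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Typ}{\mathrm{Typ}}
\newcommand{\Tr}{\mathrm{True}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\A}{\Rightarrow}
\newcommand{\sle}{\subseteq}
\newcommand{\fun}[1]{\xrightarrow{#1}}

\begin{document}

\title{Principal Types and Optimal Annotations in the Region Calculus
with Polymorphic Recursion}
\author{Claude}
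\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 1994, Tofte and Talpin showed that the memory of a higher-order
functional program can be organized as a stack of regions, whose
creation and deletion are decided by a type and effect system. Their
calculus is the basis of the ML Kit compiler and of many later type
systems for memory management. Much of its precision comes from
allowing recursive calls to be polymorphic in regions and effects.

The same feature makes inference difficult. The usual fixpoint
iteration may create new variables forever, and the known algorithms
ensure termination by considering only some of the derivations. Whether
the calculus has principal types has remained open.

We settle this question. First, we prove that every program, given with
its ML typing, has a computable principal annotation. For untyped
terms, principal types need not exist. Second, we prove that our
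annotation is optimal: in the whole execution, no other annotation of
the typed program frees any value earlier. Finally, we show that
principal types may need exponentially many regions, and that
type-checking is PSPACE-complete.
\end{abstract}


\section{Introduction}

Region inference was proposed by Tofte and Talpin \cite{tt94,tt97},
building on effect systems \cite{lg88,tj92}, as an alternative to
garbage collection. It translates an ML program into a language where
memory operations are explicit. The term $t\At\rho$ stores its value in
the region $\rho$. The term $\kw{letregion}~\rho\In t$ creates a
region, evaluates $t$, and frees the region with all its contents.
Functions may take regions as parameters. Safety is ensured by typing:
a function type carries a \emph{latent effect}, which lists the regions
that a call may read or write. The technique is implemented in the ML
Kit \cite{retro04} and has influenced languages like Cyclone
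\cite{cyclone02}.

A program has many annotations, the worst of which stores everything in
one global region. To get good ones, it is essential that a recursive
call may use other regions than its caller. The calculus therefore has
\emph{polymorphic recursion} in regions and effects, although not in
types. Consider for instance the following function, which builds a
chain of $n+1$ closures:
\[
\kw{letrec}~f=\lambda n.\,\kw{ifz}(n,~\lambda y.y,~
\kw{let}~g=f~(\kw{pred}(n))\In\lambda y.\,g~y)\In\ldots
\]
Calling the result of $f$ reads the region $\rho_1$ where $g$ is
stored, so $\rho_1$ belongs to the latent effect of this result. But
$g$ is itself a result of $f$. Its latent effect contains an instance
$\rho_2$ of $\rho_1$, which must be added to the type of $f$, and which
has in turn an instance $\rho_3$. Hence, Mycroft's iteration
\cite{mycroft84} produces ever larger type schemes. Variables like
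these, which occur in latent effects only, are called \emph{secondary}.

The algorithm of Tofte and Birkedal \cite{tb98} is sound and
terminates, at the price of not generalizing secondary variables. In
the example, $\rho_1$ is then free in the type scheme of $f$, and the
closures stored in it by all the calls to $f$ accumulate as long as $f$
is in scope. Their constraint-based algorithm \cite{bt01} is proved
complete in a restricted sense only. To our knowledge, it has remained
open whether the calculus has principal types, and whether a program
has a best annotation. We refer to \cite{retro04,hmn05} for the history
of the problem.

We answer both questions positively. As in \cite{tb98,bt01}, the input
is a program together with its ML typing. We construct one annotation
such that the types of every other annotation are instances of its
types (Theorem \ref{thm-princ}), and which frees every value at least
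as early as any other annotation does (Theorem \ref{thm-opt}). For the
example, omitting useless binders and the region arguments of
primitives other than the target of $\kw{pred}$, it is:
\[
\begin{array}{l}
\kw{letrec}~f[\rho_n,\rho_y,\rho_0,\rho_1,\rho_2]=
\big(\lambda n.\,\kw{ifz}(n,~(\lambda y.y)\At\rho_0,\\
\quad\kw{let}~g=\big(\kw{letregion}~\rho_3,\rho_4\In
(f[\rho_3,\rho_y,\rho_1,\rho_2,\rho_2]\At\rho_4)~
(\kw{pred}(n)\At\rho_3)\big)\\
\quad\kw{in}~(\lambda y.\,g~y)\At\rho_0)\big)\At\rho\In\ldots
\end{array}
\]

The idea is to never generate a fresh variable. Once the ML typing is
fixed, there are finitely many elementary facts that may hold of a
variable, like ``it is read by the function whose type has this
arrow''. The typing rules become Horn clauses on these facts, and we
take as variables the closed sets of facts themselves. The instance of
a variable at a call is the smallest closed set having the required
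facts. Thus, two variables get identified only when the rules force
exactly the same facts on both, and we prove that nothing is lost by
doing so.

Since variables are sets, there may be exponentially many of them. This
is inherent in the calculus: recursive calls can perform the subset
construction on a finite automaton. Yet, the exponent is only the
number of arrows in the type of a recursive function, so inference is
polynomial when this number is bounded (Theorem \ref{thm-size}). We
also get that type-checking is decidable, and PSPACE-complete (Theorem
\ref{thm-dec}).

Finally, fixing the ML typing is necessary. Although types are not
polymorphic in recursive calls, they interact with polymorphic
recursion in regions, and we give an untyped term having no principal
type (Theorem \ref{thm-untyped}).

{\bf Outline.} Section \ref{sec-terms} recalls the calculus and gives
the counterexample. Section \ref{sec-cons} defines and solves the
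constraints of a program. Section \ref{sec-can} builds an annotation
from their smallest solution, and proves that it is correct, principal
and optimal. Section \ref{sec-dec} deals with complexity. Two proofs
are postponed to the appendix.


\section{Terms and types}
\label{sec-terms}

We use the system of \cite{tt97}, with arbitrary first-order primitives
in place of integer constants.

{\bf Effects.} There are infinitely many \emph{type variables}
$\alpha$, \emph{region variables} $\rho$ and \emph{effect variables}
$\ep$. An \emph{atom} is $\Get\,\rho$, $\Put\,\rho$ or $\Call\,\ep$
(the last one is simply written $\ep$ in \cite{tt97}). The letter $k$
ranges over the \emph{modes} $\Get$, $\Put$ and $\Call$. An
\emph{effect} $\vphi$ is a finite set of atoms. An \emph{arrow effect}
is a pair $\ep.\vphi$, and we let $\lat(\ep.\vphi)=\vphi$. An
\emph{object} $z$ is a region variable or an arrow effect. Using an
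object in mode $k$ has the effect $E_k(z)$ given by:
\[
E_\Get(\rho)=\{\Get\,\rho\}\qquad
E_\Put(\rho)=\{\Put\,\rho\}\qquad
E_\Call(\ep.\vphi)=\{\Call\,\ep\}\cup\vphi.
\]

{\bf Types.} Let $C$ range over type constructors like $\Int$, product
or list. \emph{Types} and \emph{types with places} are:
\[
\tau ::= \alpha ~|~ C(\mu,\ldots,\mu) ~|~ \mu\fun{\ep.\vphi}\mu
\qquad\qquad \mu ::= (\tau,\rho)
\]
where $\rho$ is the \emph{place} of $(\tau,\rho)$. Deleting places and
arrow effects gives an ML type, called the \emph{erasure}. An
\emph{environment} $\G$ maps variables $x$ to types with places, and
function names $f$ to pairs
$(\forall\vec\alpha\vec\rho\vec\ep.\tau,\rho_0)$. We write $\FV$ for
the set of free type, region and effect variables.

{\bf Substitutions.} A substitution $S$ simultaneously maps type
variables to types, region variables to region variables, and effect
variables to arrow effects. If $\ep\notin\dom(S)$ then
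$S\ep=\ep.\emptyset$. It acts on effects and arrow effects by:
\[
S\vphi=\bigcup_{k\,v\in\vphi}E_k(Sv)\qquad\qquad
S(\ep.\vphi)=\ep'.(\vphi'\cup S\vphi)\mbox{~~if~}S\ep=\ep'.\vphi'
\]
and on types componentwise. It follows that, for all objects $z$ and
arrow effects $A$,
\begin{equation}
\label{eq-sub}
E_k(Sz)=S(E_k(z))\qquad\mbox{and}\qquad S(\lat(A))\sle\lat(SA).
\end{equation}

{\bf Terms.} The source terms are:
\[
e ::= x ~|~ f ~|~ c(e,\ldots,e) ~|~ \lambda x.e ~|~ e\,e ~|~
\kw{let}~x=e\In e ~|~ \kw{letrec}~f=\lambda x.e\In e
\]
where bound names are assumed to be pairwise distinct. Each
\emph{primitive} $c$ has a signature $(\mu_1,\ldots,\mu_n;\mu;\vphi)$,
taken from a fixed finite set. Its types contain no arrow, and $\vphi$
consists of $\Get$ and $\Put$ atoms on the regions $\vec\rho$ occurring
in these types. For instance, $0$ has the signature
$(\,;(\Int,\rho);\{\Put\,\rho\})$ and $\kw{ifz}$ has the signature
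$((\Int,\rho),(\alpha,\rho'),(\alpha,\rho');(\alpha,\rho');\{\Get\,\rho\})$.

\begin{figure}[t]
\caption{Region inference rules\label{fig-typ}}
\centering\small
\begin{tabular}{c}
\\
(var)~ $\cfrac{\G(x)=\mu}{\G\vdash x\A x:\mu,\emptyset}$\qquad
(inst)~ $\cfrac{\G(f)=(\forall\vec\alpha\vec\rho\vec\ep.\tau,\rho_0)\quad
\dom(S)\sle\{\vec\alpha,\vec\rho,\vec\ep\}}
{\G\vdash f\A f[S\vec\rho]\At\rho:(S\tau,\rho),\{\Get\,\rho_0,\Put\,\rho\}}$\\
\\
(prim)~ $\cfrac{c:(\mu_1,\ldots,\mu_n;\mu;\vphi)\qquad
\G\vdash e_i\A t_i:S\mu_i,\vphi_i\quad(1\le i\le n)}
{\G\vdash c(\vec e)\A c[S\vec\rho](\vec t):
S\mu,\,S\vphi\cup\vphi_1\cup\ldots\cup\vphi_n}$\\
\\
(abs)~ $\cfrac{\G,x:\mu_1\vdash e\A t:\mu_2,\vphi\qquad\vphi\sle\lat(A)}
{\G\vdash\lambda x.e\A(\lambda x.t)\At\rho:
(\mu_1\fun{A}\mu_2,\rho),\{\Put\,\rho\}}$\\
\\
(app)~ $\cfrac{\G\vdash e_1\A t_1:(\mu'\fun{A}\mu,\rho),\vphi_1\qquad
\G\vdash e_2\A t_2:\mu',\vphi_2}
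{\G\vdash e_1e_2\A t_1t_2:\mu,\,
\vphi_1\cup\vphi_2\cup E_\Call(A)\cup\{\Get\,\rho\}}$\\
\\
(let)~ $\cfrac{\G\vdash e_1\A t_1:\mu',\vphi_1\qquad
\G,x:\mu'\vdash e_2\A t_2:\mu,\vphi_2}
{\G\vdash\kw{let}~x=e_1\In e_2\A\kw{let}~x=t_1\In t_2:\mu,\vphi_1\cup\vphi_2}$\\
\\
(rec)~ $\cfrac{\begin{array}{c}
\G,f:(\forall\vec\rho\vec\ep.\tau,\rho_0)\vdash
\lambda x.e_1\A(\lambda x.t_1)\At\rho_0:(\tau,\rho_0),\vphi_1\\
\G,f:(\forall\vec\alpha\vec\rho\vec\ep.\tau,\rho_0)\vdash
e_2\A t_2:\mu,\vphi_2\qquad
\{\vec\alpha,\vec\rho,\vec\ep\}\cap\FV(\G,\rho_0)=\emptyset
\end{array}}
{\begin{array}{l}\G\vdash\kw{letrec}~f=\lambda x.e_1\In e_2\\
\qquad\A\kw{letrec}~f[\vec\rho]=(\lambda x.t_1)\At\rho_0\In t_2:
\mu,\vphi_1\cup\vphi_2\end{array}}$\\
\\
(reg)~ $\cfrac{\G\vdash e\A t:\mu,\vphi\qquad\rho\notin\FV(\G,\mu)}
{\G\vdash e\A\kw{letregion}~\rho\In t:
\mu,\vphi\setminus\{\Get\,\rho,\Put\,\rho\}}$\\
\\
(eff)~ $\cfrac{\G\vdash e\A t:\mu,\vphi\qquad\ep\notin\FV(\G,\mu)}
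{\G\vdash e\A t:\mu,\vphi\setminus\{\Call\,\ep\}}$\\[3mm]
\end{tabular}
\end{figure}

{\bf Typing.} The judgment $\G\vdash e\A t:\mu,\vphi$ of Figure
\ref{fig-typ} means that $e$ translates to $t$, with type $\mu$ and
effect $\vphi$. We call (reg) and (eff) the \emph{masking} rules. No
consistency condition is imposed: an effect variable may be paired with
different effects in a derivation, and secondary variables may be
quantified. We will use the following property from \cite{tt97}, whose
proof is recalled in the appendix.

\begin{lemma}
\label{lem-sub}
If $\G\vdash e\A t:\mu,\vphi$ and $\dom(S)$ contains no type variable,
then $S\G\vdash e\A St:S\mu,S\vphi$, by a derivation with the same
erased types.
\end{lemma}

A type $\mu$ of a closed term is \emph{principal} if all its other
types are of the form $S\mu$.

\begin{theorem}[Untyped terms]
\label{thm-untyped}
The term $\kw{letrec}~f=\lambda x.\lambda y.\,f\,y\,x\In f$ has no
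principal type.
\end{theorem}

\begin{proof}
Every type of this term is that of a curried function with two
arguments $(\tau_1,\_)$ and $(\tau_2,\_)$. The recursive call is applied
to $y$ and instantiates no type variable. Thus, $\tau_1$ and $\tau_2$
have the same erasure. Now, let
$A=\ep.\{\Call\,\ep,\Get\,\rho,\Put\,\rho\}$ and
\[
\tau=(\tau_1,\rho)\fun{A}((\tau_2,\rho)\fun{A}(\Int,\rho),\rho).
\]
Storing all closures in $\rho$, we can derive the type $(\tau,\rho)$
when $\tau_1=\tau_2=\Int$. We can also derive it when
$\tau_i=(\Int,\rho_i)\fun{A}(\Int,\rho_i)$ with $\rho,\rho_1,\rho_2$
distinct: give $f$ the scheme $\forall\rho_1\rho_2.\tau$, and exchange
$\rho_1$ and $\rho_2$ in the recursive call. In a type of the term
having both as instances, $\tau_1$ is a type variable. Hence,
$\tau_2=\tau_1$, and this holds in every instance, which contradicts
the second typing.\qed
\end{proof}

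{\bf Programs and annotations.} Deleting regions, effects and masking
from Figure \ref{fig-typ} gives ML typing rules. A \emph{program} is a
closed term together with an ML derivation in the empty environment.
Its \emph{nodes} are the occurrences of its subterms, and its
\emph{size} is the sum of the sizes of the ML types of its nodes. An
\emph{annotation} of a program is a derivation $D$ by the rules of
Figure \ref{fig-typ} which erases to this ML derivation. It treats each
node $p$ by the rule for its construct, followed by masking rules. We
write $\G_p$ and $\mu_p$ for the environment and the type of $p$, and
$\vphi_p$ for its effect after masking. The effect before masking is
the \emph{raw effect} of $p$. If $o$ is an occurrence of a function
name, $S_o$ is the substitution used by (inst) at $o$.

{\bf Lifetimes.} Target terms are evaluated by value, with environments
and closures \cite{tt97}. A primitive evaluates some of its operands
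and may store values in its region arguments. Regions have no influence
on control. Thus, all the annotations of a program share the same
finite or infinite sequence of \emph{activations}, an activation being
one evaluation of a node. Activations are properly nested, and we
number them $1,2,\ldots$ by starting time. Each activation $u>1$ has a
\emph{lexical parent} $\hat u<u$, whose environment it extends:
\begin{enumerate}
\item[(a)] If $u$ evaluates an immediate subterm of a primitive, an
application or a $\kw{let}$, or the scope of a $\kw{letrec}$, then
$\hat u$ is the activation of this construct that started $u$.
\item[(b)] If $u$ evaluates the body of an ordinary abstraction, then
$\hat u$ is the activation of this abstraction that built the closure
being applied.
\item[(c)] If $u$ evaluates the body of a recursive function $f$, then
the closure being applied was built by an activation $w<u$ of an
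occurrence $o$ of $f$. In this case, $\hat u$ is the activation of the
$\kw{letrec}$ of $f$ that is a lexical ancestor of $w$.
\end{enumerate}
Let $B_u(\rho)$ be the \emph{birth date} of the region that $\rho$
denotes in $u$: the number of the activation that created it, or $0$ if
it is global. It is determined as follows. If $\rho$ is bound by (reg)
at the node of $u$, then $B_u(\rho)=u$. Otherwise, $B_u(\rho)=0$ if
$u=1$; $B_u(\rho)=B_w(S_o\rho)$ in case (c) if $\rho$ is a parameter of
$f$; and $B_u(\rho)=B_{\hat u}(\rho)$ in the remaining cases. Note that
$B_u(\rho)\le u$. A region born at $u$ is freed when $u$ ends.


\section{Solving constraints}
\label{sec-cons}

From now on, we fix a program. In this section, we describe what the
typing rules force on a variable, by constraints that depend only on
the program. We prove that they have a smallest solution (Lemma
\ref{lem-least}) and that every annotation gives a solution (Lemma
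\ref{lem-true}). We then extract from the smallest solution a finite
set of variables (Lemmas \ref{lem-var} and \ref{lem-wit}).

{\bf Slots.} The shape of $\mu_p$ is the same in all annotations. A
\emph{region slot} $r$ (resp.\ an \emph{arrow slot} $a$ or $b$) is a
node $p$ together with the position of a place (resp.\ of an arrow) in
$\mu_p$. The letter $s$ denotes slots of both kinds. An annotation $D$
puts an object $D(s)$ in each slot $s$. Let $r_p$ be the outermost
place of $\mu_p$ and, if $p$ has a function type, let $a_p$ be its
outermost arrow.

Let $q_f$ be the abstraction node defining the function $f$, and
$\Typ(f)$ be the set of slots of $q_f$ other than $r_{q_f}$. These are
the slots of the type scheme of $f$. If $o$ is an occurrence of $f$ and
$s\in\Typ(f)$, then $s\cdot o$ is the slot of $o$ at the same position
as $s$. In every annotation, $D(s\cdot o)=S_oD(s)$.

The \emph{type of a variable} $x$ is the domain of $\mu_q$ if $x$ is
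bound by the abstraction $q$, and is $\mu_{p_1}$ if $x$ is bound by
$\kw{let}~x=p_1\In p_2$. Let $\Env(p)$ consist of the slots of the
types of the variables $x$ in scope at $p$, and of the slots $r_{q_f}$
for the functions $f$ in scope at $p$. Note that $f$ is in scope at
$q_f$, and that $\Env(q_f)\sle\Env(p)$ whenever $f$ is in scope at $p$.
Let $\Obs(p)$ be the union of $\Env(p)$ and of the slots of $p$.

{\bf Links.} The rules require some types to be equal. In each of the
following pairs, two slots at the same position are said to be
\emph{linked}:
\begin{itemize}
\item the type of a variable $x$, and the type of an occurrence of $x$;
\item the codomain of an abstraction, and the type of its body;
\item for $p=p_1p_2$, the domain of $\mu_{p_1}$ and $\mu_{p_2}$, as
well as the codomain of $\mu_{p_1}$ and $\mu_p$;
\item the type of a $\kw{let}$ or $\kw{letrec}$, and the type of its
scope;
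\item in an instance of a type scheme or of a signature, the types
standing at two occurrences of the same type variable.
\end{itemize}
In an instance of a signature, two slots standing at occurrences of the
same region variable are also linked.

\begin{definition}[Facts]
A \emph{fact} is an expression $[s]$, $[k,a]$ or $[k,p]$ where $s$ is a
slot, $a$ an arrow slot and $p$ a node. The facts $[r]$, $[\Get,\_]$
and $[\Put,\_]$ are of \emph{region sort}, and the others of
\emph{arrow sort}. Given an annotation $D$ and an object $z$, let
$\Tr(z)$ be the set of facts of the sort of $z$ defined by:
\begin{itemize}
\item $[s]\in\Tr(z)$ iff $D(s)=z$,
\item $[k,a]\in\Tr(z)$ iff $E_k(z)\sle\lat(D(a))$,
\item $[k,p]\in\Tr(z)$ iff $E_k(z)\sle\vphi_p$.
\end{itemize}
\end{definition}

We only consider sets of facts of a single sort. Such a set $v$
\emph{meets} a set $X$ of slots if it contains a fact $[s]$ or $[k,s]$
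with $s\in X$. For an occurrence $o$ of $f$, let
\[
v\cdot o=\{[s\cdot o]~|~[s]\in v,\,s\in\Typ(f)\}\cup
\{[k,a\cdot o]~|~[k,a]\in v,\,a\in\Typ(f)\}.
\]

{\bf Triggers.} The \emph{$k$-triggers} of a node $p$ are the reasons
for which an object may be used in mode $k$ in the raw effect of $p$:
\begin{itemize}
\item If $p$ is not an abstraction, $[k,p']$ is a $k$-trigger for every
child $p'$ of $p$. The children of a $\kw{letrec}$ are $q_f$ and the
scope.
\item If $p$ is an abstraction or an occurrence of some $f$, $[r_p]$ is
a $\Put$-trigger. In the second case, $[r_{q_f}]$ is a $\Get$-trigger.
\item If $p=p_1p_2$, then $[k,a_{p_1}]$ is a $k$-trigger, $[a_{p_1}]$
is a $\Call$-trigger and $[r_{p_1}]$ is a $\Get$-trigger.
\item If $p$ is a primitive whose signature has the atom $k\,\rho$,
then $[r]$ is a $k$-trigger for every slot $r$ standing at an
occurrence of $\rho$.
\end{itemize}

\begin{definition}[Solutions]
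\label{def-sol}
Let $K$ map every slot to a set of facts of its sort. A set $v$ of
facts is \emph{$K$-closed} if:
\begin{enumerate}
\item[(C1)] if $[k,a]\in v$ and $K(a)$ meets $\{b\}$, then $[k,b]\in v$;
\item[(C2)] if $v$ contains a $k$-trigger of $p$ and meets $\Obs(p)$,
then $[k,p]\in v$;
\item[(C3)] if $[k,p]\in v$ and $p$ is the body of the abstraction $q$,
then $[k,a_q]\in v$;
\item[(C4)] if $v$ meets $\Env(q_f)$, then $v\cdot o\sle v$ for every
occurrence $o$ of $f$.
\end{enumerate}
The map $K$ is a \emph{solution} if:
\begin{enumerate}
\item[(S1)] $K(s)$ contains $[s]$ and is $K$-closed;
\item[(S2)] if $s$ and $s'$ are linked, or $[s']\in K(s)$, then
$K(s)=K(s')$;
\item[(S3)] $K(s)\cdot o\sle K(s\cdot o)$ for every $s\in\Typ(f)$ and
every occurrence $o$ of $f$.
\end{enumerate}
\end{definition}

Informally, $K(s)$ is what is known of the object in $s$. Then, (C1) is
the transitivity of inclusion, (C2) says that visible variables cannot
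be masked, (C3) is the side condition of (abs), and (C4) says that
variables of the environment cannot be quantified.

\begin{lemma}
\label{lem-least}
There is a smallest solution for pointwise inclusion, and it is
computable in polynomial time.
\end{lemma}

\begin{proof}
There are polynomially many statements of the form ``this fact belongs
to $K(s)$''. Splitting (S2) into two inclusions, the conditions become
polynomially many definite Horn clauses on these statements. Forward
chaining gives their smallest model.\qed
\end{proof}

In the following, $K$ is the smallest solution, and \emph{closed} means
$K$-closed. Every set $v$ of facts has a smallest closed superset
$\cl(v)$, also computable in polynomial time.

\begin{lemma}
\label{lem-true}
Let $D$ be an annotation, $z$ an object and $o$ an occurrence of $f$.
\begin{enumerate}
\item If $\Tr(z)$ meets $\Obs(p)$, then $\FV(z)\sle\FV(\G_p,\mu_p)$.
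\item If $\Tr(z)$ meets $\Env(q_f)$, then no variable of $z$ is
quantified in the scheme of $f$, and $S_oz=z$.
\item $\Tr(z)\cdot o\sle\Tr(S_oz)$.
\item $\Tr(z)$ is closed, and $K(s)\sle\Tr(D(s))$ for every slot $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Tr(z)$ meets $\{s\}$, then all the variables of $z$ occur in
$D(s)$. If moreover $s\in\Env(p)$, then they are free in $\G_p$, since
neither the type of a variable $x$ nor the place of a function is under
a quantifier. This gives (1). It also gives (2), since the variables
quantified by (rec) are not free in $\G_{q_f}$. Point (3) follows from
(\ref{eq-sub}) and $D(s\cdot o)=S_oD(s)$.

For (4), let $K'(s)=\Tr(D(s))$. We first check that every $\Tr(z)$ is
$K'$-closed.
\begin{itemize}
\item[(C1)] If $K'(a)$ meets $\{b\}$, then $D(a)=D(b)$ or
$E_\Call(D(a))\sle\lat(D(b))$. In both cases,
$\lat(D(a))\sle\lat(D(b))$.
\item[(C2)] By inspection of Figure \ref{fig-typ}, if $\Tr(z)$ contains
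a $k$-trigger of $p$, then $E_k(z)$ is included in the raw effect of
$p$. By (1), none of its atoms is masked.
\item[(C3)] This is the side condition of (abs).
\item[(C4)] This follows from (2) and (3).
\end{itemize}
Thus, $K'$ satisfies (S1). It satisfies (S2) because $D(s)=D(s')$ under
either hypothesis, and (S3) by (3). Hence, $K(s)\sle K'(s)$ for all
$s$. In particular, $K'$-closed sets are closed.\qed
\end{proof}

The sets $K(s)$ will be the variables standing in the slots. We also
need the instances of secondary variables, the instances of these
instances, and so on.

\begin{definition}[Canonical variables]
\label{def-var}
Let $\cV$ be the smallest set such that:
\begin{itemize}
\item $K(s)\in\cV$ for every slot $s$;
\item if $v\in\cV$ meets $\Typ(f)$ but contains no fact $[s]$ with
$s\in\Typ(f)$, then $\cl(v\cdot o)\in\cV$ for every occurrence $o$ of
$f$.
\end{itemize}
Let $Q_f$ be the set of the $v\in\cV$ that meet $\Typ(f)$ but not
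$\Env(q_f)$.
\end{definition}

The set $\cV$ is finite, since its elements are sets of facts. They are
nonempty, so each one has a sort.

\begin{lemma}
\label{lem-var}
For all $v\in\cV$ and slots $s$, we have $[s]\in v$ iff $v=K(s)$.
\end{lemma}

\begin{proof}
If $v=K(s')$, this follows from (S1) and (S2). Otherwise, $v$ is the
closure of a set containing no fact of the form $[s']$. Only (C4) can
add such a fact, and it needs one to do so. Thus, $v$ contains
none.\qed
\end{proof}

Let $o$ be an occurrence of $f$, and let $v\in\cV$ meet $\Typ(f)$. The
\emph{instance} of $v$ at $o$ is the following element of $\cV$:
\[
v^o=\left\{\begin{array}{ll}
v & \mbox{if } v\notin Q_f,\\
K(s\cdot o)\quad & \mbox{if } v\in Q_f \mbox{ and } v=K(s)
\mbox{ with } s\in\Typ(f),\\
\cl(v\cdot o) & \mbox{otherwise.}
\end{array}\right.
\]
The choice of $s$ is irrelevant: if $K(s)=K(s')$ with
$s,s'\in\Typ(f)$, then $[s'\cdot o]\in K(s\cdot o)$ by (S3), and
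$K(s\cdot o)=K(s'\cdot o)$ by (S2). We have:
\begin{equation}
\label{eq-inst}
v\cdot o\sle v^o\qquad\mbox{and}\qquad
K(s)^o=K(s\cdot o)\mbox{ for all }s\in\Typ(f).
\end{equation}
Indeed, the inclusion follows from (C4) in the first case and from (S3)
in the second one. It implies $[s\cdot o]\in K(s)^o$, which gives the
equality by Lemma \ref{lem-var}.

Given an annotation, we say that an object $z$ is a \emph{witness} of
$v$ if $v\sle\Tr(z)$.

\begin{lemma}
\label{lem-wit}
In every annotation $D$, every $v\in\cV$ has a witness, and the only
witness of $K(s)$ is $D(s)$. Moreover, if $z$ is a witness of $v$ and
$v^o$ is defined, then $S_oz$ is a witness of $v^o$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-true} (4), $D(s)$ is a witness of $K(s)$. It is the
only one since $[s]\in K(s)$. If $z$ is a witness of $v$ then, by Lemma
\ref{lem-true} (3) and (4), $S_oz$ is a witness of $\cl(v\cdot o)$.
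This gives the first claim by induction on Definition \ref{def-var},
and the last claim in the third case of the definition of $v^o$. In the
first case, $S_oz=z$ by Lemma \ref{lem-true} (2). In the second one,
$S_oz=S_oD(s)=D(s\cdot o)$.\qed
\end{proof}


\section{The canonical annotation}
\label{sec-can}

In this section, we build an annotation $D^*$ from $\cV$ and compare it
with all the others. We regard the elements of $\cV$ as distinct region
or effect variables, according to their sort, and fill the slots as
follows:
\[
D^*(r)=K(r)\qquad D^*(a)=K(a).\Phi(a)\qquad\mbox{where}~~
\Phi(a)=\{k\,v~|~v\in\cV,\,[k,a]\in v\}.
\]
This defines a type $\mu_p^*$ for every node $p$. These types define
environments $\G_p^*$, if we quantify in the scheme of $f$ the
variables of $Q_f$ and the type variables prescribed by the ML
derivation.

\begin{lemma}
\label{lem-can}
\begin{enumerate}
\item If $K(a)$ meets $\{b\}$, then $\Phi(a)\sle\Phi(b)$.
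\item If $K(s)=K(s')$, then $D^*(s)=D^*(s')$.
\item A variable $v\in\cV$ is free in $\G_p^*$ iff it meets $\Env(p)$.
It belongs to $\FV(\G_p^*,\mu_p^*)$ iff it meets $\Obs(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) is (C1), and (2) follows from (1) and (S1). By Lemma
\ref{lem-var}, $v$ occurs in $D^*(s)$ iff it meets $\{s\}$. For (3), it
remains to note that, if $v$ is free in the scheme of a function $f$ in
scope at $p$, then it meets $\Env(q_f)\sle\Env(p)$.\qed
\end{proof}

The next lemma is the one that deals with polymorphic recursion. For an
occurrence $o$ of $f$, let $S_o^*$ be the substitution defined on $Q_f$
as follows. If $v=K(s)$ with $s\in\Typ(f)$, then
$S_o^*v=D^*(s\cdot o)$, which does not depend on $s$ by Lemma
\ref{lem-can} (2). Otherwise, $S_o^*v$ is $v^o$ or $v^o.\emptyset$,
according to the sort of $v$.

\begin{lemma}
\label{lem-inst}
For all $s\in\Typ(f)$, $S_o^*D^*(s)=D^*(s\cdot o)$.
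\end{lemma}

\begin{proof}
Assume first that $K(s)\notin Q_f$. By (\ref{eq-inst}),
$K(s)=K(s\cdot o)$, hence $D^*(s)=D^*(s\cdot o)$. So, it suffices to
prove that no variable of $D^*(s)$ is in $Q_f$. This is clear if $s$ is
a region slot. Otherwise, $K(s)$ meets $\{b\}$ for some arrow slot
$b\in\Env(q_f)$. Then, $\Phi(s)\sle\Phi(b)$ and all the variables of
$\Phi(s)$ meet $\Env(q_f)$.

Assume now that $K(s)\in Q_f$. For a region slot, the claim is the
definition of $S_o^*$. For an arrow slot $a$, we have
\[
S_o^*D^*(a)=K(a\cdot o).\big(\Phi(a\cdot o)\cup S_o^*\Phi(a)\big),
\]
and we must prove that $E_k(S_o^*v)\sle\Phi(a\cdot o)$ for every
$k\,v\in\Phi(a)$. The effect $E_k(S_o^*v)$ consists of the atom
$k\,v^o$, together with $\Phi(b\cdot o)$ if $v=K(b)\in Q_f$ for some
arrow slot $b\in\Typ(f)$. By (\ref{eq-inst}), $[k,a\cdot o]\in v^o$.
Thus, $k\,v^o\in\Phi(a\cdot o)$. Moreover, if $v=K(b)$ as above, then
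$K(b\cdot o)=v^o$ meets $\{a\cdot o\}$, and
$\Phi(b\cdot o)\sle\Phi(a\cdot o)$ by Lemma \ref{lem-can} (1).\qed
\end{proof}

\begin{theorem}[Correctness]
\label{thm-cor}
There is an annotation $D^*$ with the types $\mu_p^*$, the environments
$\G_p^*$ and, on regions and effects, the substitutions $S_o^*$, such
that, for all $p$:
\begin{enumerate}
\item $\vphi_p^*\sle\{k\,v~|~v\in\cV,\,[k,p]\in v\}$;
\item unless $p$ is some $q_f$, the variables bound by (reg) at $p$ are
the region variables of $\cV$ that do not meet $\Obs(p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We build the derivation for $p$ by induction on $p$. First, the rule
for the construct of $p$ applies. By (S2) and Lemma \ref{lem-can} (2),
linked slots hold equal objects. This gives all the equalities between
types required by the rules, as well as the substitution needed in
(prim). Three cases need more.
\begin{description}
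\item[(inst)] We extend $S_p^*$ by mapping each quantified type
variable to the type standing at its occurrences, which is unique
because of the links. By Lemma \ref{lem-inst}, this substitution maps
the type of $f$ to the type of $p$.
\item[(abs)] By induction hypothesis and (C3), the effect of the body
is included in $\Phi(a_p)$.
\item[(rec)] We have $\Env(q_f)=\Env(p)\cup\{r_{q_f}\}$. Thus, by
Lemmas \ref{lem-var} and \ref{lem-can} (3), no variable of $Q_f$ is in
$\FV(\G_p^*,K(r_{q_f}))$. For type variables, the side condition is the
one of the ML derivation. The first premise has the required form since
we apply no masking rule at $q_f$.
\end{description}

Next, for every atom $k\,v$ of the raw effect, $v$ contains a
$k$-trigger of $p$. If the atom comes from a child, this is the
induction hypothesis. If it comes from the latent effect of the
operator of an application, this is the definition of $\Phi$. In the
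other cases, $v=K(s)$ where $[s]$ is a $k$-trigger.

If $p=q_f$, the raw effect is $\{\Put\,K(r_p)\}$ and $K(r_p)$ meets
$\Obs(p)$. Otherwise, we mask all the variables of $\cV$ that do not
meet $\Obs(p)$, as allowed by Lemma \ref{lem-can} (3). In both cases,
the variables of the remaining atoms meet $\Obs(p)$. As they are closed
sets, (1) follows from (C2).\qed
\end{proof}

Binders whose variable occurs neither in the target term nor in the
effect can of course be dropped. Note also that, by (2), the free
regions of the body of an abstraction occur in its environment or in
its type. So, $D^*$ remains valid if one adds this side condition to
(abs), as is done in \cite{tt97}.

\begin{theorem}[Completeness and principality]
\label{thm-princ}
For every annotation $D$, there is a substitution $\theta$ of region
and effect variables such that $\theta\mu_p^*=\mu_p$ and
$\theta\vphi_p^*\sle\vphi_p$ for all nodes $p$.
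\end{theorem}

\begin{proof}
By Lemma \ref{lem-wit}, we can let $\theta$ map each $v\in\cV$ to one
of its witnesses, and then $\theta K(s)=D(s)$. Thus,
$\theta D^*(r)=D(r)$ for every region slot $r$. Let $a$ be an arrow
slot. If $k\,v\in\Phi(a)$, then $[k,a]\in v\sle\Tr(\theta v)$, that is,
$E_k(\theta v)\sle\lat(D(a))$. Hence, $\theta\Phi(a)\sle\lat(D(a))$ and
$\theta D^*(a)=D(a)$. In the same way, if $k\,v\in\vphi_p^*$, then
$[k,p]\in v$ by Theorem \ref{thm-cor} (1), and
$E_k(\theta v)\sle\vphi_p$.\qed
\end{proof}

We now compare lifetimes. The substitution $\theta$ is not enough for
this, as it need not commute with instantiation. In the example of the
introduction, another annotation may use a long sequence
$\rho_2,\rho_3,\ldots$ of parameters where $D^*$ uses $\rho_2$ only. We
therefore compare a variable with all its witnesses at once.

\begin{lemma}
\label{lem-birth}
Let $D$ be an annotation, and let $B$ and $B^*$ be the birth dates for
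$D$ and $D^*$. If $\rho$ is a witness of the region variable $v\in\cV$,
then $B_u^*(v)\ge B_u(\rho)$ for every activation $u$.
\end{lemma}

\begin{proof}
By induction on $u$. Let $p$ be the node evaluated by $u$. It is not
some $q_f$, since these nodes are not evaluated on their own. If $v$
does not meet $\Obs(p)$ then, by Theorem \ref{thm-cor} (2),
$B_u^*(v)=u\ge B_u(\rho)$.

So, assume that $v$ meets $\Obs(p)$. Then, $D^*$ does not bind $v$ by
(reg) at $p$. By Lemma \ref{lem-true} (1), $D$ does not bind $\rho$ by
(reg) at $p$ either. If $u=1$, both dates are $0$. In cases (a) and
(b), both are those of $\hat u$ and the induction hypothesis applies.

In case (c), $p$ is the body of $q_f$, and the closure was built by an
activation $w$ of an occurrence $o$ of $f$. Each slot of $\Obs(p)$
belongs to $\Env(q_f)\cup\Typ(f)$ or is linked to a slot of $\Typ(f)$.
Since linked slots hold equal objects in $D^*$, $v$ meets
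$\Env(q_f)\cup\Typ(f)$. If $v$ meets $\Env(q_f)$, then $v\notin Q_f$
and, by Lemma \ref{lem-true} (2), $\rho$ is not a parameter of $f$ in
$D$. Again, both dates are those of $\hat u$. Otherwise, $v\in Q_f$. By
Lemma \ref{lem-wit}, $S_o\rho$ is a witness of $v^o$. By induction
hypothesis for $w$,
\[
B_u^*(v)=B_w^*(v^o)\ge B_w(S_o\rho).
\]
It remains to prove that $B_w(S_o\rho)=B_u(\rho)$. This is the
definition of $B_u$ if $\rho$ is a parameter of $f$ in $D$. If it is
not, then $S_o\rho=\rho$ and $B_u(\rho)=B_{\hat u}(\rho)$. Since $v$
meets $\Typ(f)$, so does $\Tr(\rho)$, and $\rho$ is free in the scheme
of $f$. Thus, where $f$ is in scope, $\rho$ is bound neither by (reg)
nor as a parameter of another function. Now, all the activations on the
lexical chain from $w$ up to $\hat u$, the latter excluded, evaluate
nodes where $f$ is in scope. Therefore,
$B_w(\rho)=B_{\hat u}(\rho)$.\qed
\end{proof}

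\begin{theorem}[Optimality]
\label{thm-opt}
Let $D$ be any annotation. Every value stored during the evaluation of
the program is freed under $D^*$ no later than under $D$.
\end{theorem}

\begin{proof}
A value is stored by an activation $u$ in the region denoted by $D(s)$,
where $u$ and the slot $s$ do not depend on $D$. Since $D(s)$ is a
witness of $D^*(s)$, the birth dates $i=B_u(D(s))$ and
$j=B_u^*(D^*(s))$ satisfy $i\le j\le u$ by Lemma \ref{lem-birth}. If
$i=0$, then $D$ never frees the value. Otherwise, the activation $i$ is
still running when the value is stored in its region, by safety of the
calculus \cite{tt97,cht02}. So, $j$ is $i$ or starts while $i$ is
running. As activations are nested, $j$ ends no later than $i$.\qed
\end{proof}

In other words, whenever an activation starts, the values held in
memory under $D^*$ form a subset of those held under $D$.


\section{Complexity of typing}
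\label{sec-dec}

In this section, we bound the cost of inference and of type-checking.
Both lower bounds come from one encoding of automata.

Let $\delta$ be a total deterministic transition function on the states
$1,\ldots,n$ and a finite alphabet, and let $I$ be a nonempty set of
states. Let $\cP$ be the set of the images of $I$ under all words. Fix
$\rho$ and $\ep$, and let $\iota=(\Int,\rho)$ and
$\psi=\{\Call\,\ep,\Get\,\rho,\Put\,\rho\}$. We abbreviate
$(\mu\fun{\ep.\psi}\mu',\rho)$ by $\mu\rightsquigarrow\mu'$,
associating to the right. For arrow effects $A_1,\ldots,A_n$, let
\[
\mu(\vec A)=(M_1\rightsquigarrow\ldots\rightsquigarrow
M_n\rightsquigarrow\iota)\rightsquigarrow\iota
\qquad\mbox{where}\quad M_i=(\iota\fun{A_i}\iota,\rho).
\]
Given any type of this shape, we say that a region $\rho'$
\emph{covers} a set $P$ of states if, for all $i\in P$, $\Put\,\rho'$
belongs to the latent effect standing at the position of $A_i$.

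\begin{lemma}
\label{lem-aut}
From $\delta$ and $I$, one can build in polynomial time a program whose
ML type is the erasure of $\mu(\vec A)$, of size $O(n^2)$ for a fixed
alphabet, and such that:
\begin{enumerate}
\item in the type of any annotation, every $P\in\cP$ is covered by some
region;
\item if every $A_i$ is of the form $\ep.\vphi_i$ with
$\{\Call\,\ep,\Get\,\rho\}\sle\vphi_i$, and every $P\in\cP$ is covered
by some region in $\mu(\vec A)$, then some annotation has the type
$\mu(\vec A)$ and an effect included in $\psi$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Cost of inference]
\label{thm-size}
Consider a program of size $N$ in which the ML type of every recursive
function has at most $m$ arrows. Then, $D^*$ is computable in time
$2^{O(m)}N^{O(1)}$. Conversely, for every even $n\ge 2$, there is a
program with $N=O(n^2)$ and $m=O(n)$ whose principal types all have at
least $\binom{n}{n/2}$ region variables.
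\end{theorem}

\begin{proof}
There are $O(N)$ slots and occurrences. For each occurrence $o$, the
sets $v\cdot o$ used in Definition \ref{def-var} are subsets of a fixed
set of at most $2m$ facts of region sort, or $m$ facts of arrow sort.
Thus, $|\cV|=O(4^mN)$. All our constructions take polynomial time in
$N$ and $|\cV|$.

For the converse, take two letters acting as generators of the
symmetric group, and $I=\{1,\ldots,n/2\}$. Then, $\cP$ consists of all
the sets of $n/2$ states. Take distinct regions $\rho_P$ and let
$\vphi_i=\{\Call\,\ep,\Get\,\rho\}\cup\{\Put\,\rho_P~|~i\in P\in\cP\}$.
By Lemma \ref{lem-aut} (2), we get a type of the program in which no
region covers more than $n/2$ states. If $\rho'$ covers a set in $\mu$,
then $S\rho'$ covers it in $S\mu$. Hence, in a principal type too, no
region covers more than $n/2$ states. So, the regions given by Lemma
\ref{lem-aut} (1) are pairwise distinct.\qed
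\end{proof}

\begin{theorem}[Decidability of type-checking]
\label{thm-dec}
Given a program, a type $\mu$ and an effect $\vphi$, deciding whether
some annotation has the type $\mu$ and an effect included in $\vphi$ is
PSPACE-complete.
\end{theorem}

\begin{proof}
Let $p$ be the root of the program. We can assume that $\mu$ has the
right erasure. Call \emph{root facts} the facts $[k,p]$ and the facts
about the slots of $p$. The pair $(\mu,\vphi)$ says which of them are
true of an object, in the same way as an annotation does. We claim that
the answer is positive iff, for every $v\in\cV$, some object of the
sort of $v$ satisfies all the root facts of $v$. This is necessary by
Lemma \ref{lem-wit}. Conversely, let $\theta$ map each $v$ to such an
object. As in the proof of Theorem \ref{thm-princ},
$\theta\mu_p^*=\mu$ and $\theta\vphi_p^*\sle\vphi$. We conclude by
Lemma \ref{lem-sub}.

For a given $v$, the condition is trivial if $v$ has no root fact.
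Otherwise, it suffices to try the regions and arrow effects of $\mu$,
the regions of $\vphi$, and the objects $\ep'.\emptyset$ with $\ep'$
occurring in $\mu$ or $\vphi$. This takes polynomial time. Now, an
element of $\cV$ violating the condition can be guessed by following
Definition \ref{def-var}, keeping only the current set of facts. By
Savitch's theorem, the problem is in PSPACE.

For hardness, recall that deciding whether finitely many deterministic
finite automata accept a common word is PSPACE-complete \cite{kozen77}.
By adding an end marker and sink states, we can assume that each
automaton is total and has exactly one accepting state. Let $\delta$ be
their disjoint union, $I$ the set of initial states and $F$ the set of
accepting states. They accept a common word iff $F\sle P$ for some
$P\in\cP$. Take distinct regions $\rho_j$ for $j\in F$, and let
\[
A_i=\ep.\big(\{\Call\,\ep,\Get\,\rho\}\cup
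\{\Put\,\rho_j~|~j\in F,\,j\neq i\}\big).
\]
A nonempty set $P$ is covered by some region in $\mu(\vec A)$ iff
$F\not\sle P$. By Lemma \ref{lem-aut}, the answer for $\mu(\vec A)$ and
$\psi$ is positive iff there is no common word.\qed
\end{proof}


\section{Conclusion and related works}

Once the ML typing of a program is chosen, the rules of Tofte and
Talpin involve no trade-off between the lifetimes of different values.
One computable annotation is the best for all of them, and its types
are principal. Optimality concerns stored values only: it does not
count the cost of creating regions or of passing them as parameters.

Two questions are left. The first one is whether type-checking is
decidable when the ML typing is not given, a case where principal types
are not available (Theorem \ref{thm-untyped}). The second one is
whether the number of canonical variables stays small on real programs.
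We end by comparing our results with the closest ones that we know.

{\bf Effect inference.} Talpin and Jouvelot \cite{tj92,tj94} obtain
principal types and minimal effects without polymorphic recursion.
Pairing a latent effect with a variable, so that unification reduces to
equalities and inclusions having a smallest solution, comes from this
line of work.

{\bf Region inference.} Decorating an explicitly typed term before
solving constraints, and the identification of secondary variables as
the obstacle to termination, are due to Tofte and Birkedal
\cite{tb98,bt01}. Our slots correspond to their initial decoration. The
difference is that we quantify secondary variables, and compare the
result with all derivations. By Theorem \ref{thm-size}, no algorithm
using a number of region variables polynomial in the size of the typed
program can always return a principal type.

{\bf Polymorphic recursion.} For types, inference is undecidable
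\cite{henglein93,ktu93}. For annotations on a fixed ML typing, Dussart,
Henglein and Mossin \cite{dhm95} give a polynomial algorithm in the
case of binding times, and F\"ahndrich, Rehof and Das
\cite{frd00,rf01} treat flow labels by instantiation constraints.
Conditions (S3) and (C4) adapt such constraints, which go back to
semi-unification \cite{henglein93}. In these analyses, a function is
summarized by relations between the positions of its interface. This is
not enough for regions, since a secondary variable relates an arbitrary
set of arrows. Definition \ref{def-var} accounts for these sets, and
Lemma \ref{lem-aut} shows that they matter.

{\bf Shorter lifetimes.} Aiken, F\"ahndrich and Levien \cite{afl95},
and Henglein, Makholm and Niss \cite{hmn01}, free regions earlier by
giving up their lexical scoping. Their annotations are outside the
calculus, and Theorem \ref{thm-opt} does not apply to them. It
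determines how far one can go without such a change or a transformation
of the typed program.


\section*{Proofs}

\subsection*{Proof of Lemma \ref{lem-sub}}

By induction on the height of the derivation, which the transformation
preserves. In (reg), (eff) and (rec), we first use the induction
hypothesis to rename the masked or quantified region and effect
variables away from those of $S$. The side conditions are then
preserved, and masking commutes with $S$. The cases (abs) and (app)
follow from (\ref{eq-sub}). In (inst), let $S'$ be the substitution
used, the quantified variables being renamed away from those of $S$. We
replace it by the substitution $S''$ mapping each quantified variable
$v$ to $S(S'v)$. By (\ref{eq-sub}), $S''(S\tau)=S(S'\tau)$. The case
(prim) is similar, and (var) and (let) are immediate.

\subsection*{Proof of Lemma \ref{lem-aut}}

We write $e_1;e_2$ for a $\kw{let}$ whose variable is not used, and we
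reuse bound names for readability. Let $\ell_1,\ldots,\ell_d$ be the
letters. The program is:
\[
\kw{letrec}~f=\lambda x.\,\big(\kw{let}~z=\lambda w.0\In
(x~g_1\ldots g_n;~e_{\ell_1};\ldots;e_{\ell_d};~0)\big)\In f
\]
where:
\begin{itemize}
\item $g_i=\lambda w.(z~w;\,w)$ if $i\in I$, and $g_i=\lambda w.w$
otherwise;
\item $e_\ell=f~(\lambda y_1\ldots\lambda y_n.\,x~h_1^\ell\ldots
h_n^\ell)$;
\item $h_j^\ell=\lambda w.\,y_{i_1}(\ldots(y_{i_t}\,w)\ldots)$, where
$i_1,\ldots,i_t$ ($t\ge 0$) are the states $i$ such that
$\delta(i,\ell)=j$.
\end{itemize}
In the ML typing, $w$ has the type $\Int$, the variables $z$ and $y_i$
have the type $\Int\to\Int$, and $x$ takes $n$ such functions to
$\Int$. There are $O(n(d+1))$ nodes, each with a type of size $O(n)$.

\medskip\noindent
(1) Consider an annotation. Since $x$ has only one type, the
abstractions $g_i$ and $h_i^\ell$ have the same type, hence the same
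latent effect $L_i$. We prove by induction on words that, for every
$P\in\cP$, there is a region $\rho'$ such that $\Put\,\rho'\in L_i$ for
all $i\in P$.

For $P=I$, let $\rho'$ be the place of the result of $z$. The atom
$\Put\,\rho'$ cannot be masked at the constant $0$, so it belongs to
the latent effect of $z$. It cannot be masked inside $g_i$ either,
since $\rho'$ occurs in the type of $z$. Thus, $\Put\,\rho'\in L_i$ for
all $i\in I$.

Assume now that $\rho'$ is suitable for $P$, and let $S$ be the
substitution used for $f$ in $e_\ell$. The type of $y_i$ is the image
by $S$ of the type of $g_i$. Thus, for $i\in P$, its latent effect
contains $\Put\,S\rho'$. If $j=\delta(i,\ell)$, then $h_j^\ell$ calls
$y_i$, and this atom cannot be masked since $y_i$ is in scope. Hence,
$S\rho'$ is suitable for $\delta(P,\ell)$.

The claim follows, since the type of the program is an instance of the
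type of $f$.

\medskip\noindent
(2) Take fresh distinct variables $\ep_1,\ldots,\ep_n$ and $\rho_P$ for
$P\in\cP$. Let
\[
L_i=\{\Call\,\ep,\Get\,\rho\}\cup\{\Put\,\rho_P~|~i\in P\in\cP\}.
\]
We give $f$ the type $\mu(\ep_1.L_1,\ldots,\ep_n.L_n)$, and quantify
all the $\ep_i$ and $\rho_P$. We store all closures and the final $0$
in $\rho$, and give $z$ the type
$(\iota\fun{\ep.\{\Put\,\rho_I\}}(\Int,\rho_I),\rho)$. No masking is
used.

If $i\in I$, the body of $g_i$ has the effect
$\{\Call\,\ep,\Get\,\rho,\Put\,\rho_I\}\sle L_i$. Otherwise, its effect
is empty. So, $g_i$ can be given the arrow effect $\ep_i.L_i$.

In $e_\ell$, we instantiate $f$ by the substitution $S_\ell$ mapping
$\ep_i$ to $\ep.\emptyset$ and $\rho_P$ to $\rho_{\delta(P,\ell)}$. A
call to $y_i$ then contributes the effect $S_\ell L_i$, which is
included in $L_j$ if $\delta(i,\ell)=j$. So, $h_j^\ell$ can be given
the arrow effect $\ep_j.L_j$. The bodies of the abstractions on
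$y_1,\ldots,y_n$ and $x$ only store values in $\rho$, read $\rho$, and
call functions whose arrow effect is $\ep.\psi$. Their effects are
therefore included in $\psi$, as required.

Finally, we instantiate the last occurrence of $f$ by the substitution
$S$ mapping $\ep_i$ to $A_i=\ep.\vphi_i$, and $\rho_P$ to a region
covering $P$ in $\mu(\vec A)$. Then, $SL_i\sle\vphi_i$ and
$S(\ep_i.L_i)=A_i$. Thus, the program has the type $\mu(\vec A)$ and
the effect $\{\Get\,\rho,\Put\,\rho\}\sle\psi$.

\end{document}
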